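\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On a short proof of the tempered $L$-function conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heiermann and Opdam that the
Langlands--Shahidi $L$-functions of a tempered generic representation of a
$p$-adic group have no pole for $\re s>0$. A generic supercuspidal
representation of a Levi subgroup determines a complex reductive Lie algebra.
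By an induction based on the Langlands classification, we show that a generic
representation is tempered exactly when the real exponent of its supercuspidal
support is half the neutral element of an $\sltwo$-triple in this algebra. The
theorem then follows from the representation theory of $\sltwo$. The proof
uses neither residue points, nor the Iwahori-spherical case, nor a list of
Levi subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with residue field of order
$q$, and let $G$ be a quasi-split connected reductive group over $F$. We do
not distinguish an $F$-group from its group of points. Choose a Borel subgroup
$B=TU_0$, and let $W$ be the relative Weyl group. As in \cite[section 3]{Sh2},
a splitting and an additive character of $F$ give a non-degenerate character
$\psi$ of $U_0$, together with compatible representatives of the elements of
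$W$. For a representation of a standard Levi subgroup $M$, \emph{generic} will
mean generic with respect to $\psi|_{M\cap U_0}$. This is no restriction,
since the splitting is arbitrary.

For a Levi subgroup $M\supseteq T$, let $a_M^*$ be the real vector space
generated by the $F$-rational characters of $M$, and $a_M$ its dual. There is
the usual decomposition $a_M^*=a_G^*\oplus a_M^{G*}$. The twist of a
representation $\tau$ of $M$ by the unramified character attached to
$\nu\in a^*_{M,\mathbb C}$ is written $\tau_\nu$. A parabolic subgroup $P=MU$
defines an open chamber $a_M^{*+}$ and a functor $i_P^G$ of normalized
induction.

Suppose that $P$ is standard and that $\tau$ is irreducible and generic. Let
$w$ represent the product $w_0^Gw_0^M$ of the longest Weyl group elements of
$G$ and $M$. The Jacquet integral is a Whittaker functional
$\lambda(\nu,\tau)$ on $i_P^G\tau_\nu$, which is holomorphic in $\nu$ and
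nonzero for every $\nu$. If $A(\nu,\tau,w)$ denotes the standard intertwining
operator, Shahidi's local coefficient \cite{Sh1} is defined by
\begin{equation}\label{eq:C}
\lambda(\nu,\tau)=C_\psi(\nu,\tau,w)\,\lambda(w\nu,w\tau)\circ A(\nu,\tau,w).
\end{equation}

If $P$ is maximal, let $\ta\in a_M^{G*}$ be the sum of the fundamental weights
of the absolute simple roots outside $M$. For $i\geq1$, the group ${}^LM$ acts
by a representation $r_i$ on the sum of those root spaces of the dual Lie
algebra whose root $\beta^\vee$ satisfies $\la\ta,\beta^\vee\ra=i$. Shahidi
\cite{Sh2} has defined rational functions $\gamma(s,\tau,r_i,\psi)$ of
$q^{-s}$. We use the conventions of \cite{HO}, so that twisting $\tau$ by
$u\ta$ replaces $s$ by $s+iu$. For tempered $\tau$, the function
$L(s,\tau,r_i)^{-1}$ is by definition the polynomial in $q^{-s}$, with
constant term $1$, that has the same zeros as $\gamma(s,\tau,r_i,\psi)$. If $P$
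is not maximal, the factors of $\tau$ are those defined in the Levi subgroups
in which $M$ is maximal.

The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[Heiermann--Opdam]\label{thm:main}
Let $P=MU$ be a standard parabolic subgroup of $G$ and $\tau$ an irreducible
tempered generic representation of $M$. Then $C_\psi(\nu,\tau,w)$ is
holomorphic for $\re\nu\in-a_M^{*+}$, and every $L(s,\tau,r_i)$ is holomorphic
for $\re s>0$.
\end{thm}

The assertion on $L$-functions is Conjecture 7.1 of \cite{Sh2}, where the
supercuspidal case is settled. Many other cases were treated afterwards, in
particular in \cite{CSh}, \cite{MSh} and \cite{K}. The general proof in
\cite{HO}, which is carried over to positive characteristic in \cite{dCHL},
adds three ingredients to Shahidi's theory. The first is the theorem of
\cite{H1} that the supercuspidal support of a discrete series representation
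is a residue point of the $\mu$-function. The second is the conjecture itself
for Iwahori-spherical representations of split groups \cite{MSh}. The third is
an inspection of the Levi subgroups of corank two in all quasi-split groups.
We replace the first two by one induction (Theorem \ref{thm:crit}) and the
third by a lattice argument (section \ref{sec:root}).

As in \cite{HO}, Theorem \ref{thm:main} supplies the hypothesis of
\cite[Theorem 2.3]{HM}, and so gives the standard module conjecture. We have
nothing to add to that deduction.

\begin{cor}
For $\tau$ as above and $\nu\in a_M^{*+}$, the module $i_P^G\tau_\nu$ is
irreducible precisely when its Langlands quotient is generic.
\end{cor}

Several of the ideas below are borrowed. The reduction to a count of roots
follows \cite{HO}, and Proposition \ref{prop:root} is a reformulation of the
outcome of their case analysis. The auxiliary group in its proof comes from
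the induction of Shahidi and Arthur (\cite[section 4]{Sh2}, \cite{A},
\cite[Proposition 4.3]{Sh3}). A comparison of the same kind is made in five
special cases in \cite[Lemma 6.1]{HO}. Heiermann and Mui\'c use the Langlands
classification and the local coefficient to show that certain generic
sub-quotients are tempered \cite[1.3 and 2.2]{HM}, but with the conjecture as
a hypothesis and with the help of \cite{H1}. The principle that generic
representations correspond to open orbits is well known; see \cite{GP},
\cite{Re}, \cite{CDFZ}, and especially \cite{So}, which studies it for general
Bernstein blocks through graded Hecke algebras and perverse sheaves. Section
\ref{sec:lie} is a Lie algebra version of known facts on Langlands parameters
(cf.\ \cite{H2}, \cite{SZ}, \cite{CDFZ}). What appears to be new is that the
two implications of Theorem \ref{thm:crit} prove each other by induction, and
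that the auxiliary group yields Proposition \ref{prop:root} without tables.

In section \ref{sec:red} we state the results that we quote and express the
orders of the local factors in terms of a reductive Lie algebra. Section
\ref{sec:lie} contains what we need about this Lie algebra. The criterion for
temperedness and Theorem \ref{thm:main} are proved in section \ref{sec:padic}.
Section \ref{sec:root}, which is independent of sections \ref{sec:lie} and
\ref{sec:padic}, shows that the Lie algebra exists.

\section{Reduction to a Lie algebra setting}\label{sec:red}

We use two classical theorems. In both, $P=MU$ is standard and $\tau$ is an
irreducible representation of $M$.

\smallskip
\emph{Rodier's theorem} \cite{Ro}. The space of Whittaker functionals on
$i_P^G\tau$ has dimension $1$ if $\tau$ is generic, and $0$ otherwise. This
space is an exact functor of the representation, so in the first case
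$i_P^G\tau$ has exactly one generic constituent.

\smallskip
\emph{The Langlands classification} (\cite{Si1}, \cite[IV.2]{W}). If $\tau$ is
tempered, then $A(\nu,\tau,w)$ is holomorphic for $\re\nu\in a_M^{*+}$, and for
$z\in a_M^{*+}$ the image $J(\tau,z)$ of $A(z,\tau,w)$ is irreducible. Every
irreducible representation of $G$ is isomorphic to $J(\tau,z)$ for a unique
triple $(P,\tau,z)$. It is tempered if and only if $P=G$ and $z=0$.

\smallskip
Let $L$ be a standard Levi subgroup, $\sigma$ an irreducible unitary
supercuspidal representation of $L$, and $\nu\in a_L^*$. An irreducible
representation has \emph{support} $(L,\sigma,\nu)$ if it is a constituent of
the representation induced from $\sigma_\nu$. A support always exists, and the
other supports are its $W$-conjugates in which the Levi subgroup is standard.
If the representation is generic, then so is $\sigma$, by Rodier's theorem.
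From now on $\sigma$ is generic.

We view $a_L^*$ as a subspace of $X^*(T)\otimes\mathbb R$, where $X^*(T)$ is
the absolute character lattice. Every absolute coroot of $G$ then has an image
in $a_L$. Let $R$ be the set of nonzero images. For $b\in R$, let $L_b$ be the
Levi subgroup whose coroots are those with image in $\mathbb Rb$. It contains
$L$ as a maximal Levi subgroup. The elements of $R\cap\mathbb R_{>0}b$
determine a parabolic subgroup of $L_b$, and they are integral multiples of
the shortest one, $a$. Writing $b=\epsilon a$, we put
$$\gamma_b(s)=\gamma^{L_b}(s,\sigma,r_\epsilon,\psi).$$
Let $\Phi$ be the set of $b\in R$ such that Harish-Chandra's function
$\nu\mapsto\mu^{L_b}(\sigma_\nu)$ on $a_L^*$ has a pole along the hyperplane
$\la\nu,b\ra=1$. This definition is compatible with conjugation of
$(L,\sigma)$. The supercuspidal case of Shahidi's theory reads as follows.

\begin{prop}[Shahidi]\label{prop:cusp}
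Let $b=\epsilon a\in R$.

{\rm (i)} If $b\notin\Phi$, then $\gamma_b$ has no real zero or pole. If
$b\in\Phi$, then $\gamma_b$ has a simple zero at $0$, a simple pole at $1$, and
no other real zero or pole.

{\rm (ii)} If $b\in\Phi$, then $\epsilon\in\{1,2\}$ and
$\Phi\cap\mathbb Rb=\{\pm b\}$. Moreover, $N_{L_b}(L)/L$ has order two and
fixes the class of $\sigma$.
\end{prop}

See \cite[section 7]{Sh2}, in particular Proposition 7.3 and Corollary 7.6.
There the condition $b\in\Phi$ takes the form that $L(s,\sigma,r_\epsilon)$ has
a pole at $0$. The two forms agree because, up to a nowhere vanishing
holomorphic factor, $\mu^{L_b}(\sigma_\nu)$ is the product of the
$\gamma_c(\la\nu,c\ra)$ over $c\in R\cap\mathbb Rb$ \cite[Corollary 3.6]{Sh2}.

For $\nu,z\in a_L^*$, define
$$d(\nu,z)=\#\{b\in\Phi:\la z,b\ra>0,\ \la\nu,b\ra=1\}
-\#\{b\in\Phi:\la z,b\ra>0,\ \la\nu,b\ra=0\}.$$
The order of a meromorphic function is counted positively at a zero.

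\begin{prop}\label{prop:order}
Let $P=MU$ be standard, and let $\tau$ be an irreducible generic
representation of $M$ with support $(L,\sigma,x)$.

{\rm (i)} For $z\in a_M^{*+}$, the function $t\mapsto C_\psi(tz,\tau,w)$ has
order $-d(x+z,z)$ at $t=1$.

{\rm (ii)} If $P$ is maximal, then $\gamma(\cdot,\tau,r_i,\psi)$ has order
$n_i(-s)-n_i(1-s)$ at $s\in\mathbb R$, where
$$n_i(u)=\#\{b\in\Phi:\la\ta,b\ra=i,\ \la x,b\ra=u\}.$$
\end{prop}

\begin{proof}
The numbers in question do not change if the support is conjugated in $M$. So
we may assume that $\tau$ embeds in the representation induced from
$\sigma_x$. Multiplicativity (\cite[Proposition 3.2.1]{Sh1},
\cite[(3.11) and (3.13)]{Sh2}) then says that, up to nowhere vanishing
holomorphic factors,
\begin{equation}\label{eq:mult}
C_\psi(\nu,\tau,w)=\prod_{b\in R(P)}\gamma_b(\la x+\nu,b\ra),\qquad
\gamma(s,\tau,r_i,\psi)=\prod_{b\in R,\ \la\ta,b\ra=i}\gamma_b(s+\la x,b\ra).
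\end{equation}
Here $R(P)$ is the set of $b\in R$ which are positive at one, hence at every,
point of $a_M^{*+}$. Now apply Proposition \ref{prop:cusp}(i).
\end{proof}

For $b\in\Phi$, let $b^\vee$ be the element of the line $a_L^{L_b*}$ with
$\la b^\vee,b\ra=2$. In section \ref{sec:root} we will prove:

\begin{prop}\label{prop:root}
The set $\Phi$ is a reduced crystallographic root system in the subspace of
$a_L$ that it spans, with coroots $b^\vee$.
\end{prop}

Hence there is a complex reductive Lie algebra $\h$ with Cartan subalgebra
$a^*_{L,\mathbb C}$, roots $\Phi$ and coroots $b^\vee$. We write $\h^z$ for the
centralizer of $z\in a_L^*$. If $M\supseteq L$ and $z\in a_M^{*+}$, then
$L_b\subseteq M$ if and only if $\la z,b\ra=0$. So $\h^z$ is the Lie algebra
attached to $(L,\sigma)$ when $G$ is replaced by $M$.

\section{The Langlands decomposition in the Lie algebra}\label{sec:lie}

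We call $x\in a_L^*$ an \emph{$\sltwo$-point} of $\h^z$ if there are
$e,f\in\h^z$ with
$$[x,e]=e,\qquad [x,f]=-f,\qquad [e,f]=2x.$$
The case $x=e=f=0$ is allowed. An $\sltwo$-point lies in $[\h,\h]$, hence in
the span of the coroots, hence in $a_L^{G*}$. Let $V$ be a finite dimensional
module for such a triple, and $V(u)$ the eigenspace of $x$ for the eigenvalue
$u\in\mathbb R$. By the representation theory of $\sltwo$,
\begin{equation}\label{eq:sl2}
e:V(u)\to V(u+1)\quad\text{is injective if $u<0$ and surjective if $u>-1$.}
\end{equation}

Fix $\nu\in a_L^*$. Let $\h_k$ be the eigenspace of $\ad\nu$ for the eigenvalue
$k$, and let $H_0$ be the centralizer of $\nu$ in the adjoint group of $\h$. A
\emph{decomposition} of $\nu$ is an expression $\nu=x+z$, where $z\in a_L^*$
and $x$ is an $\sltwo$-point of $\h^z$.

\begin{lem}\label{lem:codim}
Let $\nu=x+z$ be a decomposition, with $e,f$ as above. Then $d(\nu,z)$ is the
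codimension of $[e,\h_0]$ in $\h_1$.
\end{lem}

\begin{proof}
Let $V$ be the eigenspace of $\ad z$ for an eigenvalue $t$. It is a module for
the triple, with $V\cap\h_0=V(-t)$ and $V\cap\h_1=V(1-t)$. By \eqref{eq:sl2},
the map $\ad e:V\cap\h_0\to V\cap\h_1$ is surjective if $t\leq0$ and injective
if $t>0$. The codimension is therefore the sum over $t>0$ of
$\dim(V\cap\h_1)-\dim(V\cap\h_0)$. For $t>0$ the space $V$ is a sum of root
spaces, so this sum is $d(\nu,z)$.
\end{proof}

\begin{prop}\label{prop:lie}
{\rm (i)} There is a decomposition $\nu=x+z$ with $d(\nu,z)=0$.

{\rm (ii)} If $\nu$ is an $\sltwo$-point of $\h$, then every such decomposition
has $z=0$.
\end{prop}

\begin{proof}
(i) We first recall the usual construction of an open orbit (cf.\ \cite{V}).
The elements of $\h_1$ are nilpotent, and $\h$ has only finitely many nilpotent
orbits. So one of these orbits contains a nonempty Zariski open subset of
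$\h_1$. Take $e$ in this subset. Then $\h_1$ lies in the tangent space $[e,\h]$
of the orbit, and comparing degrees gives $[e,\h_0]=\h_1$.

By the Jacobson--Morozov theorem, $e$ belongs to a triple $(e,x',f')$
satisfying the relations above. The component $x$ of $x'$ in $\h_0$ still
satisfies $[x,e]=e$ and $x\in[e,\h]$. By Morozov's lemma
\cite[VIII, \S11, no.~2]{B}, these two conditions imply that some $f$ completes
$(e,x)$ to a triple, and we may replace $f$ by its component in $\h_{-1}$. As
$x$ is a semisimple element of $\h_0$, we can conjugate the triple by $H_0$ so
that $x\in a^*_{L,\mathbb C}$. Then $x\in a_L^*$, because $x\in[\h,\h]$ and
$\ad x$ has real eigenvalues. The element $z=\nu-x$ commutes with $e$ and $f$,
and $d(\nu,z)=0$ by Lemma \ref{lem:codim}.

(ii) Let $e$ belong to the given decomposition, and $e'$ to the decomposition
$\nu=\nu+0$. By Lemma \ref{lem:codim}, $[e,\h_0]=\h_1=[e',\h_0]$. So the
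$H_0$-orbits of $e$ and $e'$ are both Zariski open in $\h_1$, and they
coincide. Since $\nu\in[e',\h]$ and $H_0$ fixes $\nu$, we get $\nu\in[e,\h]$.
Also $x\in[e,\h]$, so that $z=[e,y]$ for some $y\in\h$. If $\kappa$ is the
Killing form, then
$$\sum_{b\in\Phi}\la z,b\ra^2=\kappa(z,[e,y])=\kappa([z,e],y)=0.$$
Thus $z$ is central. As it lies in $[\h,\h]$, it is zero.
\end{proof}

\section{The conjecture for $p$-adic groups}\label{sec:padic}

The next lemma is the criterion of \cite[1.3]{HM} in our notation.

\begin{lem}\label{lem:gen}
Let $P=MU$ be standard, $z\in a_M^{*+}$, and $\tau$ an irreducible tempered
generic representation of $M$ with support $(L,\sigma,x)$. Then $J(\tau,z)$ is
generic if and only if $d(x+z,z)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:C},
$$C_\psi(tz,\tau,w)^{-1}\lambda(tz,\tau)=\lambda(twz,w\tau)\circ A(tz,\tau,w).$$
The right side is holomorphic at $t=1$. It is nonzero there if and only if
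$\lambda(wz,w\tau)$ does not vanish on the image $J(\tau,z)$ of $A(z,\tau,w)$.
By Rodier's theorem and exactness, this means that $J(\tau,z)$ is generic.
Since $\lambda(z,\tau)\neq0$, the left side has order $d(x+z,z)$ at $t=1$, by
Proposition \ref{prop:order}(i).
\end{proof}

\begin{thm}\label{thm:crit}
An irreducible generic representation $\pi$ of $G$ with support
$(L,\sigma,\nu)$ is tempered if and only if $\nu$ is an $\sltwo$-point of $\h$.
\end{thm}

\begin{proof}
By induction on the semisimple rank, we may assume both implications for all
proper standard Levi subgroups. Neither condition depends on the choice of the
support. Each of them implies that $\nu\in a_L^{G*}$, that is, that the central
character of $\pi$ is unitary. So we assume this.

Suppose that $\nu$ is an $\sltwo$-point and that $\pi$ is not tempered. Then
$\pi=J(\tau,z)$, with $\tau$ a tempered representation of $M$ and
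$z\in a_M^{*+}$. As the central character is unitary, $M\neq G$, and so
$z\neq0$. By Rodier's theorem $\tau$ is generic. After conjugating
$(L,\sigma,\nu)$, we may assume that $\tau$ has support $(L,\sigma,x)$ and that
$\nu=x+z$. By induction, $x$ is an $\sltwo$-point of $\h^z$, and Lemma
\ref{lem:gen} gives $d(\nu,z)=0$. This contradicts Proposition
\ref{prop:lie}(ii).

Conversely, suppose that $\pi$ is tempered. By Proposition \ref{prop:lie}(i),
there is a decomposition $\nu=x+z$ with $d(\nu,z)=0$. We have to show that
$z=0$, so suppose $z\neq0$. Since $z=\nu-x\in a_L^{G*}$, there is a proper
parabolic subgroup $P=MU$ with $L\subseteq M$ and $z\in a_M^{*+}$. It contains
a parabolic subgroup with Levi factor $L$. Conjugating all the data so that
the latter becomes standard, we may assume that $P$ and $L$ are both standard.
Let $\tau$ be the irreducible generic representation of $M$ with support
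$(L,\sigma,x)$. By induction $\tau$ is tempered, and by Lemma \ref{lem:gen} the
representation $J(\tau,z)$ is generic. It has the same support as $\pi$, so it
is isomorphic to $\pi$ by Rodier's theorem. But $J(\tau,z)$ is not tempered,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $P$ is maximal, and let $(L,\sigma,x)$ be a support of
$\tau$. By Theorem \ref{thm:crit}, applied to $M$, the element $x$ is an
$\sltwo$-point of $\h^{\ta}$. The eigenspace $V$ of $\ad\ta$ in $\h$ for the
eigenvalue $i\geq1$ is a module for the corresponding triple, and
$n_i(u)=\dim V(u)$. By Proposition \ref{prop:order}(ii), the order of
$\gamma(\cdot,\tau,r_i,\psi)$ at $s\in\mathbb R$ is
$$\dim V(-s)-\dim V(1-s).$$
By \eqref{eq:sl2}, this is $\leq0$ for $s>0$ and $\geq0$ for $s<1$. The same
applies to the tempered representations $\tau_{u\ta}$, with $u$ purely
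imaginary. Hence $\gamma(s,\tau,r_i,\psi)$ has no zero for $\re s>0$ and no
pole for $\re s<1$. The first statement is the assertion on $L(s,\tau,r_i)$.

Now let $P$ be arbitrary. By \cite[Proposition 3.2.1]{Sh1} and
\cite[(3.11)]{Sh2}, the first formula of \eqref{eq:mult} also holds with
$(M,\tau,0)$ in place of $(L,\sigma,x)$. It expresses $C_\psi(\nu,\tau,w)$ as a
product of $\gamma$-factors of $\tau$, relative to Levi subgroups in which $M$
is maximal. They are evaluated at points $\la\nu,c\ra$, where $c\in a_M$ is
positive on $a_M^{*+}$. For $\re\nu\in-a_M^{*+}$ these points have negative
real part, so no factor has a pole.
\end{proof}

\section{The root system of a generic supercuspidal representation}
\label{sec:root}

It remains to prove Proposition \ref{prop:root}. We need the fact that a
$\gamma$-factor does not depend on the group in which the representation of
${}^LL$ is realized. This is the principle behind the inductive definition of
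these factors in \cite[sections 4--6]{Sh2}, and we recall why it holds. Let
$\Gamma$ be the Galois group of the splitting field of $T$. We form $L$-groups
with $\Gamma$.

\begin{lem}[Shahidi]\label{lem:indep}
Let $L$ be a maximal standard Levi subgroup of two quasi-split groups $G$ and
$G'$, giving representations $r_i$ and $r'_j$ of ${}^LL$. If $r_2\simeq r_1'$,
then $\gamma^G(s,\sigma,r_2,\psi)=\gamma^{G'}(s,\sigma,r_1',\psi)$.
\end{lem}

\begin{proof}
Choose a number field with a place $v$ at which the completion is $F$, and a
Galois extension with group $\Gamma$ which gives the splitting field of $T$ at
$v$. The based root data, with their action of $\Gamma$, define quasi-split
forms of $L$, $G$ and $G'$ over the number field. By
\cite[Proposition 5.1]{Sh2}, $\sigma$ is the component at $v$ of a globally
generic cuspidal representation whose other finite components are of class
one. By \cite[Theorem 3.5]{Sh2}, both systems of $\gamma$-factors are given at
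the places other than $v$ by the Artin factors for $r_2\simeq r_1'$, and both
satisfy the functional equation of the same partial $L$-function. So they also
agree at $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Let $b=\epsilon a\in\Phi$. By Proposition \ref{prop:cusp}(ii), we have
$\Phi\cap\mathbb Rb=\{\pm b\}$, and the nontrivial element of $N_{L_b}(L)/L$
fixes the class of $\sigma$. This element therefore permutes $\Phi$. It acts on
$a_L$ as the reflection $c\mapsto c-\la b^\vee,c\ra b$. So we only have to show
that $\la b^\vee,c\ra\in\mathbb Z$ for all $c\in\Phi$. As $c$ is the image of a
coroot, it is enough to prove that
\begin{center}
$b^\vee$ \emph{lies in the absolute root lattice $Q$ of $L_b$.}
\end{center}

For this we may assume that $G=L_b$ and that $b$ is positive. Then
$\la\ta,a\ra=1$ and $b^\vee=2\ta/\epsilon$. We use the following elementary
remark.
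\begin{itemize}
\item[$(*)$] If $\omega$ takes integral values on the coroots of a root system,
and $n\omega=-\omega$ for some $n$ in its Weyl group, then
$2\omega=\omega-n\omega$ lies in its root lattice.
\end{itemize}
The nontrivial element of $N_G(L)/L$ has a representative normalizing $T$, and
it sends $\ta$ to $-\ta$. So $2\ta\in Q$ by $(*)$. This settles the case
$\epsilon=1$.

Let $\epsilon=2$. We must show that $\ta\in Q$. The absolute simple roots
outside $L$ form one $\Gamma$-orbit. The irreducible components of the absolute
root system which meet this orbit are therefore all of the same type, and $\ta$
lies in their weight lattice. If the type is $A_{2k}$, then $(2k+1)\ta\in Q$,
and together with $2\ta\in Q$ this gives $\ta\in Q$.

Assume that the type is not $A_{2k}$. The coroots $\beta^\vee$ with
$\la\ta,\beta^\vee\ra$ even form a closed $\Gamma$-stable subsystem. Let
$\widehat G'\supseteq\widehat T$ be the corresponding connected reductive
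subgroup of $\widehat G$, with the induced positive system. Its simple roots are
those of $\widehat L$, together with some roots in the components just
considered. A pinned automorphism of a simple Lie algebra not of type $A_{2k}$
acts trivially on every root space that it preserves \cite[proof of 8.2]{St}.
So the pinning of $\widehat L$ extends to a $\Gamma$-stable pinning of
$\widehat G'$. It follows that the subgroup $\widehat G'\rtimes\Gamma$ of
${}^LG$ is the $L$-group of a quasi-split group $G'$, which has $T$ as a maximal
torus and $L$ as a standard Levi subgroup. The roots of $G'$ are among those of
$G$.

The images in $a_L$ of the coroots of $G'$ lie in $\mathbb Zb$, and $b$ is one
of them. Hence $L$ is maximal in $G'$, we have $a_L^{G'*}=\mathbb R\ta$, and
$r_1'=r_2$. By Lemma \ref{lem:indep},
$\gamma^{G'}(s,\sigma,r_1',\psi)=\gamma_b(s)$, which vanishes at $0$.
Proposition \ref{prop:cusp}, applied to $G'$, shows that $N_{G'}(L)\neq L$. So
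an element of the absolute Weyl group of $G'$ sends $\ta$ to $-\ta$. By
construction, $\ta/2$ takes integral values on the coroots of $G'$. Now $(*)$
shows that $\ta$ lies in the root lattice of $G'$, which is contained in $Q$.
\end{proof}

\end{document}
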